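\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,esint}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\dbar}{\bar\partial}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\newtheorem{openproblem}[proposition]{Open problem}
\numberwithin{equation}{section}

\title[Approximate limits and exceptional sets]{Approximate limits and exceptional sets for the gradient of the Riesz potential}
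\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V_s$ be the convolution of $x/|x|^{s+1}$ with a finite measure $m$ in $\R^d$, where $0<s<d$. For $m\ge0$, Cuf\'i, Ponce and Verdera characterized the Lebesgue points of $V_s$ by a principal value and a density condition. We show that both conditions already follow from the existence of an approximate limit and, precisely when $s<d-1$, from a limit along any set of positive lower density. For signed measures the characterization holds outside an $\cH^s$-null set, which is optimal. We then prove that a closed set is the set of non-Lebesgue points of some $V_s$ with $m\ge 0$ if and only if it has zero capacity $\kappa_s$. This answers a question of the same authors, in every dimension and for every order. For Cauchy integrals of complex measures, the sets of non-Lebesgue points are exactly the $G_{\delta\sigma}$ sets of zero continuous analytic capacity.
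\end{abstract}

\maketitle

\section{Introduction}

Fix $0<s<d$ and let $K(x)=x/|x|^{s+1}$. Every finite signed Borel measure $m$ in $\R^d$ generates a locally integrable vector field
\[
V_s(x):=\int_{\R^d}K(x-y)\dif m(y).
\]
A point $a$ is a \emph{Lebesgue point} of a function $f$, with \emph{precise representative} $\alpha$, if $\fint_{B_r(a)}|f-\alpha|\to0$ as $r\to0$. The remaining points form the \emph{exceptional set} $\cE(f)$. We write
\[
R_rm(x):=\int_{\R^d\setminus B_r(x)}K(x-y)\dif m(y),
\qquad
\theta_m(x,r):=\frac{|m|(B_r(x))}{r^s},
\]
and $R^*m:=\sup_{r>0}|R_rm|$.

Cuf\'i, Ponce and Verdera \cite[Theorem~1.1]{CPV} proved that, when $m\ge0$, a point $a$ is a Lebesgue point of $V_s$ if and only if $\theta_m(a,r)\to0$ and the principal value $\lim_{r\to0}R_rm(a)$ exists. For $s=d-1$, these two conditions had appeared in the work of Cuf\'i and Verdera on capacitary differentiability \cite{CV}. The proof of their necessity in \cite{CPV} uses the sign of $m$ and an integral control of $V_s-\alpha$ on whole balls. Our first result needs no integral control and applies to signed measures.

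\begin{theorem}\label{thmPoint}
There is $\vartheta=\vartheta(d,s)\in[0,1)$, with $\vartheta=0$ if $s<d-1$, that has the following property. Let $m$ be a finite signed measure and let $a\in\R^d$ satisfy
\begin{equation}\label{eqSign}
\lim_{r\to0}\frac{\min\{m^+(B_r(a)),\,m^-(B_r(a))\}}{r^s+|m|(B_r(a))}=0 .
\end{equation}
Then, for every $\alpha\in\R^d$, the following assertions are equivalent:
\begin{enumerate}[\rm(i)]
\item $V_s(x)\to\alpha$ as $x\to a$ along a measurable set $A$ such that
\[
\liminf_{r\to0}\frac{|A\cap B_r(a)|}{|B_r(a)|}>\vartheta;
\]
\item $a$ is a Lebesgue point of $V_s$ with precise representative $\alpha$;
\item $r^{-s}\norm{V_s-\alpha}_{L^{d/s,\infty}(B_r(a))}\to0$ as $r\to0$;
\item $R_rm(a)\to\alpha$ and $\theta_m(a,r)\to0$ as $r\to0$.
\end{enumerate}
Condition \eqref{eqSign} holds everywhere if $m\ge0$. For any signed $m$, it holds outside a set that is negligible for both $\cH^s$ and $|m|$.
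\end{theorem}

Thus, for $m\ge0$, every point where $V_s$ has an approximate limit is a Lebesgue point. The range $s<d-1$ for $\vartheta=0$ is sharp (Example~\ref{exHalf}), and for signed measures the equivalence can fail on any prescribed $\cH^s$-null set (Example~\ref{exSigned}). A result in a similar spirit is \cite[Theorem~4.2]{MPV}, which estimates a planar measure at density points of the zero set of its Cauchy integral.

We next determine where the conditions of Theorem~\ref{thmPoint} can fail. For a compact set $F$, the capacity $\kappa_s(F)$ of \cite{CPV} is the supremum of $\mu(F)$ over the finite nonnegative measures $\mu$ supported in $F$ that vanish on sets of $\sigma$-finite $\cH^s$ measure and satisfy $\norm{R^*(f\mu)}_{L^2(\mu)}\le\norm{f}_{L^2(\mu)}$ for all $f$. For a Borel set $E$, we write $\kappa_s(E)=0$ when all compact subsets of $E$ have zero capacity, and we use the same convention for continuous analytic capacity. By \cite[Theorem~1.2]{CPV}, one has $\kappa_s(\cE(V_s))=0$. We prove the converse.

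\begin{theorem}\label{thmSets}
A Borel set $E\subset\R^d$ satisfies $\kappa_s(E)=0$ if and only if there is a finite nonnegative measure $m$ such that
\[
E\subset\cE(V_s)\subset\overline E .
\]
In particular, every closed set with $\kappa_s(E)=0$ is the exceptional set of some $V_s$ with $m\ge0$.
\end{theorem}

Let $d=2$ and $s=1$. For real $m$, the field $V_1$ is the conjugate of the Cauchy integral $\cC(m)=\frac1z*m$. By work of Tolsa \cite{Tolsa2004}, $\kappa_1$ has the same null sets as continuous analytic capacity; see \cite[Section~1]{CPV}. Open problem~1.4 of \cite{CPV} asks whether every compact set of zero continuous analytic capacity is the exceptional set of a Cauchy integral. Theorem~\ref{thmSets} gives a positive answer, with a nonnegative measure. The obvious candidates need not work: for standard Cantor sets of zero linear density, the Cauchy integral of the intrinsic measure has Lebesgue points in the set \cite{CPV}, and these form a set of dimension at least one \cite{CDMV}.

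For complex measures we obtain the complete list of exceptional sets.

\begin{theorem}\label{thmCauchy}
A set $E\subset\CC$ equals $\cE(\cC(\nu))$ for some finite complex measure $\nu$ if and only if $E$ is a $G_{\delta\sigma}$ set of zero continuous analytic capacity. In that case $\nu$ can be chosen with $\cC(\nu)\in L^\infty(\CC)$.
\end{theorem}

This is an analogue of Zahorski's description of the non-differentiability sets of Lipschitz functions on the line \cite{Zahorski}. We have not obtained it for nonnegative measures, where Theorem~\ref{thmSets} guarantees equality only for closed sets.

\begin{openproblem}
Is every $G_{\delta\sigma}$ set $E\subset\R^d$ with $\kappa_s(E)=0$ equal to $\cE(V_s)$ for some $m\ge0$?
\end{openproblem}

The usual duality arguments for signed kernels, which go back to Davie and {\O}ksendal \cite{DO}, produce one measure for each component of $K$. To get a single nonnegative measure, we construct an equilibrium measure for a maximal Riesz transform by means of Schauder's fixed point theorem. The closest earlier statement that we know is \cite[Theorem~1.3]{Tolsa2003}, which describes the compact sets of zero analytic capacity by the blow-up of a density or of a curvature potential. Our argument does not use curvature, and so it works for all $d$ and $s$.

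Theorem~\ref{thmPoint} is proved in Sections~\ref{secEasy} and~\ref{secHard}, Theorem~\ref{thmSets} in Sections~\ref{secEquilibrium} and~\ref{secSets}, and Theorem~\ref{thmCauchy} in Sections~\ref{secCutoff} and~\ref{secCauchy}. The letters $C$ and $c$ denote positive constants that depend only on $d$ and $s$. We write $\norm{\nu}$ for the total variation of $\nu$, and $B_R=B_R(0)$.

\section{Proof of the reverse implications of Theorem~\ref{thmPoint}}\label{secEasy}

Densities and truncated integrals can be treated together by adding one variable. Let $k(\zeta)=\zeta/|\zeta|^{s+1}$ for $\zeta\in\R^{d+1}$. For a finite signed measure $\nu$ in $\R^d$, set $V^\nu=K*\nu$ and
\[
U^\nu(x,r):=\int_{\R^d}k(x-y,r)\dif\nu(y)=\bigl(T^\nu(x,r),P^\nu(x,r)\bigr)\in\R^d\times\R .
\]

\begin{lemma}\label{lemBasic}
For every $x\in\R^d$ and $r>0$,
\begin{gather}
c\,\theta_\nu(x,r)\le P^{|\nu|}(x,r)\le C\sum_{j\ge0}2^{-j}\theta_\nu(x,2^jr),\label{eqP}\\
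r\,|\nabla U^\nu(x,r)|\le CP^{|\nu|}(x,r).\label{eqGrad}
\end{gather}
Moreover, each of the quantities
\[
|R_r\nu(x)-T^\nu(x,r)|,\quad
r^{-s}\norm{V^\nu-T^\nu(x,r)}_{L^{d/s,\infty}(B_r(x))},\quad
\fint_{B_r(x)}|V^\nu-T^\nu(x,r)|
\]
is at most $CP^{|\nu|}(x,r)$.
\end{lemma}

\begin{proof}
A decomposition into dyadic annuli gives \eqref{eqP}, and \eqref{eqGrad} follows from $|\nabla k(\zeta)|\le C|\zeta|^{-s-1}$. For the last assertion we split $\nu$ as in \cite[Section~2]{CPV}. The restriction of $\nu$ to $B_{2r}(x)$ has total variation at most $Cr^sP^{|\nu|}(x,r)$. This bounds its contribution to the first two quantities, because $K$ belongs to the normable space $L^{d/s,\infty}$. The rest of $\nu$ is handled by the mean value inequality
\[
|k(z-y,0)-k(x-y,r)|\le Cr\,|(x-y,r)|^{-s-1}
\quad\text{for $z\in B_r(x)$ and $y\notin B_{2r}(x)$.}
\]
The second quantity controls the third one since $d/s>1$.
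\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmPoint}, {\rm(iv)$\Rightarrow$(iii)$\Rightarrow$(ii)$\Rightarrow$(i)}]
If $\theta_m(a,r)\to0$, then $P^{|m|}(a,r)\to0$ by \eqref{eqP}. Hence (iv) implies (iii) by Lemma~\ref{lemBasic}. Since $d/s>1$, (iii) implies (ii). Finally, a function converges to its precise representative along a set of density one.
\end{proof}

\section{Proof of the direct implication of Theorem~\ref{thmPoint}}\label{secHard}

We use a blow-up argument. The limit measures may be infinite, so the kernel has to be renormalized. Fix a continuous function $\chi:\R^d\to[0,1]$ that vanishes on $B_1$ and equals $1$ outside $B_2$. If
\begin{equation}\label{eqGrowth}
|\nu|(B_R)\le\Lambda R^s\quad\text{for every $R\ge1$,}
\end{equation}
we set
\[
W^\nu(x):=\int_{\R^d}\bigl(K(x-y)+\chi(y)K(y)\bigr)\dif\nu(y).
\]
Splitting the integral at $|y|=2R$ gives, for $R\ge1$,
\begin{equation}\label{eqLog}
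\fint_{B_R}\int_{\R^d}|K(x-y)+\chi(y)K(y)|\dif|\nu|(y)\dif x\le C\Lambda\log(2R),
\end{equation}
and the region $|y|\ge R'\ge2R$ contributes at most $C\Lambda R/R'$. Also, the kernel is a continuous function of $y$ with values in $L^1(B_R)$. Therefore, if measures $\nu_n$ satisfy \eqref{eqGrowth} with a common $\Lambda$ and converge vaguely to $\nu$, then $W^{\nu_n}\to W^\nu$ in $L^1_{\rm loc}$.

Suppose in addition that there are $b_n\in\R^d$ and $\ell>0$ with
\begin{equation}\label{eqLevelN}
\liminf_{n\to\infty}\bigl|\{|W^{\nu_n}-b_n|\le\epsilon\}\cap B_R\bigr|\ge\ell\,|B_R|
\quad\text{for all $\epsilon,R>0$.}
\end{equation}
Then $(b_n)$ is bounded, by Chebyshev's inequality. By convergence in measure, any cluster point $b$ satisfies
\begin{equation}\label{eqLevel}
\bigl|\{W^\nu=b\}\cap B_R\bigr|\ge\ell\,|B_R|\quad\text{for all $R>0$.}
\end{equation}

Let $\mathcal M$ be the vaguely compact class of nonnegative measures with $\nu(\overline{B_1})\ge1$ that satisfy \eqref{eqGrowth} with $\Lambda=2$. We define $\vartheta$ as the supremum of the numbers $\ell\ge0$ for which \eqref{eqLevel} holds with some $\nu\in\mathcal M$ and $b\in\R^d$.

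\begin{lemma}
One has $\vartheta<1$. If $s<d-1$, then $\vartheta=0$.
\end{lemma}

\begin{proof}
Suppose that $\vartheta=1$. By compactness and the preceding discussion, $W^\nu$ is constant almost everywhere for some $\nu\in\mathcal M$. We invert the kernel as in \cite[Lemma~3.3]{CPV}. The Fourier transform of $K$ is a nonzero multiple of $\xi|\xi|^{s-d-1}$. Hence, if $\widehat\varphi\in C_c^\infty(\R^d\setminus\{0\})$, there is a Schwartz vector field $\Psi$ with $\int\Psi=0$ and $\sum_jK_j*\Psi_j=\varphi$. By \eqref{eqLog} we may apply Fubini's theorem:
\[
0=\int_{\R^d}W^\nu\cdot\Psi=-\int_{\R^d}\varphi\dif\nu .
\]
So $\widehat\nu$ is supported at the origin, and $\nu$ has a polynomial density. As $s<d$, \eqref{eqGrowth} forces $\nu=0$, a contradiction.

If $s<d-1$, then $\nabla K$ is locally integrable. For $\nu\in\mathcal M$ we thus have $W^\nu\in W^{1,1}_{\rm loc}$ and
\[
\operatorname{div}W^\nu(x)=(d-1-s)\int_{\R^d}\frac{\dif\nu(y)}{|x-y|^{s+1}}>0
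\]
almost everywhere. The derivative of a Sobolev map vanishes almost everywhere on each level set. Hence all level sets of $W^\nu$ are negligible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmPoint}, {\rm(i)$\Rightarrow$(iv)} and the last assertion]
Take $a=0$, write $\theta(r)=\theta_m(0,r)$, and let $\ell>\vartheta$ be the lower density of $A$. Suppose that $\Theta:=\limsup_{r\to0}\theta(r)>0$. If $\Theta<\infty$, choose $r_n\to0$ with $\theta(r_n)\to\Theta$. If $\Theta=\infty$, choose $r_n\ge1/n$ with $2\theta(r_n)\ge\sup_{r\ge1/n}\theta(r)$; then $\theta(r_n)\to\infty$, and so $r_n\to0$. Set
\[
\nu_n(B):=\frac{m(r_nB)}{|m|(B_{r_n})},\qquad\text{so that}\qquad
|\nu_n|(B_R)=\frac{\theta(Rr_n)}{\theta(r_n)}R^s .
\]
In both cases \eqref{eqGrowth} holds with a common $\Lambda$, and $\limsup_n|\nu_n|(B_R)\le2R^s$ for $R\ge1$. Along a subsequence, $\nu_n^+$ and $\nu_n^-$ converge vaguely. Since $\theta(r_n)$ stays away from zero, \eqref{eqSign} gives $\min\{\nu_n^+(B_R),\nu_n^-(B_R)\}\to0$ for every $R$. So one of the two limits is zero. After changing the signs of $m$ and $\alpha$ if necessary, $\nu_n\to\nu\in\mathcal M$.

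By scaling, there are vectors $b_n$ such that
\[
W^{\nu_n}(x)-b_n=\frac{V_s(r_nx)-\alpha}{\theta(r_n)} .
\]
Hence (i) implies \eqref{eqLevelN}, and then \eqref{eqLevel}. This contradicts $\ell>\vartheta$.

We have shown that $\theta(r)\to0$. By Lemma~\ref{lemBasic}, the average of $|V_s-R_rm(0)|$ over $B_r$ tends to zero. So does its average over $A\cap B_r$, because $\ell>0$. Thus $R_rm(0)\to\alpha$.

Finally, let $Z$ be the set where \eqref{eqSign} fails. Besicovitch's differentiation theorem, applied to $\mathrm dm/\mathrm d|m|$, gives $|m|(Z)=0$. At every $a\in Z$ one has $\limsup_{r\to0}\theta_m(a,r)>0$. By \cite[Theorem~6.9]{Mattila}, the part of $Z$ where this upper limit exceeds $t>0$ has $\cH^s$ measure at most $C|m|(Z)/t=0$. Hence $\cH^s(Z)=0$.
\end{proof}

\begin{example}\label{exHalf}
Let $\lambda=\cH^{d-1}\lfloor_{\{y_d=0\}}$ if $s=d-1$, and $\lambda=|y_d|^{s-d}\dif y$ if $s>d-1$. Then $\lambda(B_R)=cR^s$. By symmetry, $W^\lambda(x)=\lim_{R\to\infty}\int_{B_R}K(x-y)\dif\lambda(y)$. This function is invariant under dilations. It is also invariant under horizontal translations, since $\lambda(B_R\triangle B_R(h))=O(R^{s-1})$. Hence it is constant on $\{x_d>0\}$. For $m=\lambda\lfloor_{B_1}$ one has $V_s(x)-W^\lambda(x)=O(|x|)$. So $V_s$ has a limit at $0$ along a half-space, although (iv) fails. Thus no $\vartheta<1/2$ works when $s\ge d-1$.
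\end{example}

\begin{example}\label{exSigned}
Let $\cH^s(Z)=0$. Take balls $B_{r_i}(x_i)$ with $\sum r_i^s<\infty$ that cover every point of $Z$ infinitely often, and disjoint nowhere dense compact sets $D_i\subset B_{r_i}(x_i)$ of positive measure. Let $m_i$ have density $r_i^s|D_i|^{-1}\operatorname{sgn}(\sin n_iy_1)$ on $D_i$. For $n_i$ large, $\norm{V^{m_i}}_{L^\infty}\le2^{-i}$. If $m=\sum m_i$, then every point is a Lebesgue point of $V_s$. However, $\limsup_{r\to0}\theta_m(a,r)\ge2^{-s}$ for all $a\in Z$.
\end{example}

\section{Equilibrium measures for the maximal Riesz transform}\label{secEquilibrium}

Define
\[
N\nu(x):=\sup_{r>0}|U^\nu(x,r)|,\qquad N_\epsilon\nu(x):=\sup_{r\ge\epsilon}|U^\nu(x,r)| .
\]
The function $N\nu$ is lower semicontinuous, and it is subadditive in $\nu$. If $\nu\ge0$, then $P^\nu\le|U^\nu|$, so \eqref{eqGrad} yields the Harnack inequality
\begin{equation}\label{eqHarnack}
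|U^\nu(y,r)|\le e^{C|x-y|/r}\,|U^\nu(x,r)| .
\end{equation}

Let $\cA$ be the class of finite nonnegative measures $\mu$ with $N\mu\le1$ everywhere. By Lemma~\ref{lemBasic}, such measures satisfy
\begin{equation}\label{eqA}
\mu(B_r(x))\le Cr^s,\qquad R^*\mu\le C,\qquad\norm{V^\mu}_{L^\infty}\le C .
\end{equation}
We use two results on antisymmetric $s$-dimensional Calder\'on--Zygmund kernels and measures with this growth. By the $T(1)$ theorem, if the truncated integrals of $\mu$ are uniformly bounded, then the truncated operators are uniformly bounded on $L^2(\mu)$; see \cite{NTV2003} or \cite[Theorem~1.3]{Tolsa2001}. In that case the maximal operator is bounded on $L^2(\mu)$, and from finite measures to $L^{1,\infty}(\mu)$; see \cite{NTV1998} or \cite[Chapter~2]{TolsaBook}. Thus, for $\mu\in\cA$,
\begin{equation}\label{eqCZ}
\norm{R^*(f\mu)}_{L^2(\mu)}\le C\norm f_{L^2(\mu)},\qquad
\mu(\{R^*\nu>\lambda\})\le C\norm\nu/\lambda .
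\end{equation}

For open sets $\Omega$ and arbitrary sets $A$, put
\[
\gamma(\Omega):=\sup_{\mu\in\cA}\mu(\Omega),\qquad
\gamma(A):=\inf\{\gamma(\Omega):\Omega\supset A\text{ open}\}.
\]
This is an outer version of the capacities in \cite{Prat}. It is countably subadditive. By \eqref{eqA}, and by testing with a multiple of Lebesgue measure on the ball, $cr^s\le\gamma(B_r(x))\le Cr^s$. We have $N\nu\le R^*\nu+C\sup_r\theta_\nu(\cdot,r)$, so \eqref{eqCZ} and Vitali's covering lemma give
\begin{equation}\label{eqWeak}
\gamma(\{N\nu>\lambda\})\le C\norm\nu/\lambda
\end{equation}
for every finite signed measure $\nu$.

The converse of \eqref{eqWeak} will come from the next lemma.

\begin{lemma}\label{lemFixed}
Let $\nu\ge0$ be a finite measure with compact support and let $\epsilon>0$. There is a continuous function $h:\R^d\to[0,1]$ such that $N_\epsilon(h\nu)\le C$ in $\R^d$ and $h=1$ on $\{N_\epsilon(h\nu)\le1\}$.
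\end{lemma}

\begin{proof}
Let $\psi:[0,\infty)\to[0,1]$ be Lipschitz, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The map $h\mapsto\psi(N_\epsilon(h\nu))$ is continuous from the closed convex set $C(\supp\nu;[0,1])$ into itself, and its image is uniformly Lipschitz. By Schauder's theorem it has a fixed point $h$. We extend $h$ to $\R^d$ by the same formula.

Let $\sigma=h\nu$, which we may assume to be nonzero. Then $N_\epsilon\sigma\le2$ on $\supp\sigma$. Given $x$, let $t=\dist(x,\supp\sigma)$. For $r\ge\max\{t,\epsilon\}$, \eqref{eqHarnack} gives $|U^\sigma(x,r)|\le C$. For $\epsilon\le r<t$ the same bound follows by integrating
\[
|\partial_rU^\sigma(x,r)|\le C\int_{\R^d}\frac{\dif\sigma(y)}{|x-y|^{s+1}}\le\frac{CP^\sigma(x,t)}{t}\le\frac Ct .\qedhere
\]
\end{proof}

Set $\beta=\frac12\min\{1,d-s\}$.

\begin{proposition}\label{propEquilibrium}
Let $\Omega$ be open with $\gamma(\Omega)<\infty$, let $\rho=\dist(\cdot,\R^d\setminus\Omega)$ and let $A\subset\Omega$. There is a finite measure $\sigma\ge0$ such that
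\begin{enumerate}[\rm(a)]
\item $N\sigma\le C$ in $\R^d$ and $N\sigma\ge1$ on $A$;
\item $\int\phi\dif\sigma\le C\sup_{\mu\in\cA}\int_\Omega\phi\dif\mu$ for every lower semicontinuous $\phi:\R^d\to[0,\infty]$, and in particular $\norm\sigma\le C\gamma(\Omega)$ and $\supp\sigma\subset\overline\Omega$;
\item $|U^\sigma(x,t)-U^\sigma(x,t')|\le C(t/\rho(x))^\beta$ for $x\in\Omega$ and $0<t'<t$;
\item in $\R^d\setminus\overline A$, the measure $\sigma$ has a locally bounded density that vanishes outside $D:=\{y:\dist(y,A)<\rho(y)\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\nu_n$ be the restriction of $\rho^{s-d}\dif y$ to $D\cap B_n\cap\{\rho>1/n\}$. Its density is bounded. By \eqref{eqP} and \eqref{eqGrad}, $|\partial_rU^{h\nu_n}|\le C_nr^{\beta-1}$ whenever $0\le h\le1$. So there is $\epsilon_n>0$ with $N(h\nu_n)\le N_{\epsilon_n}(h\nu_n)+1$ for all such $h$. Lemma~\ref{lemFixed} now gives $\sigma_n=h_n\nu_n$ with
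\[
N\sigma_n\le C\ \text{ in $\R^d$},\qquad h_n=1\ \text{ on $\{N\sigma_n\le1\}$}.
\]
As $\sigma_n/C\in\cA$ is carried by $\Omega$, the measure $\sigma_n$ satisfies (b). Its density is at most $\dist(\cdot,A)^{s-d}$ on $D\setminus\overline A$ and vanishes outside $D$.

Let $x\in\Omega$. We have $\theta_{\sigma_n}(x,r)\le C(r/\rho(x))^{d-s}$ for $r\le\rho(x)/2$, and $\theta_{\sigma_n}(x,r)\le C$ for all $r$. By \eqref{eqP}, $P^{\sigma_n}(x,r)\le C(r/\rho(x))^\beta$. Hence $\sigma_n$ satisfies (c), by \eqref{eqGrad}.

Now let $x\in A$. The ball $B=B_{\rho(x)/2}(x)$ lies in $D\cap B_n\cap\{\rho>1/n\}$ for large $n$. If $h_n=1$ on $B$, then $P^{\sigma_n}(x,\rho(x))\ge c$. Otherwise $N\sigma_n(y)>1$ for some $y\in B$. Then (c) gives $r\ge c\rho(x)$ with $|U^{\sigma_n}(y,r)|\ge1/2$, and \eqref{eqHarnack} transfers this bound to $x$. In both cases,
\[
|U^{\sigma_n}(x,r_n)|\ge c\quad\text{for some $r_n\ge c\rho(x)$.}
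\]
The radii $r_n$ are bounded because $\norm{\sigma_n}\le C\gamma(\Omega)$.

Let $\sigma$ be the vague limit of a subsequence of $(\sigma_n)$. Along it, $U^{\sigma_n}\to U^\sigma$ locally uniformly in $\R^d\times(0,\infty)$. All the estimates above pass to the limit, and $N\sigma\ge c$ on $A$. We finish by multiplying $\sigma$ by a constant.
\end{proof}

\begin{corollary}\label{corCompact}
Every compact set $F$ supports a measure $\mu\in\cA$ with $\norm\mu\ge c\gamma(F)$.
\end{corollary}

\begin{proof}
Apply the proposition with $A=F$ and $\Omega=\{\dist(\cdot,F)<1/n\}$. By \eqref{eqWeak}, the resulting measures have mass at least $c\gamma(F)$. Take a weak limit and divide by $C$.
\end{proof}

\begin{proposition}\label{propPolar}
If $\gamma(A)=0$, there is a finite measure $m\ge0$ such that $Nm=\infty$ on $A$ and $V^m$ is continuous in $\R^d\setminus\overline A$.
\end{proposition}

\begin{proof}
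We add equilibrium measures that act on separate ranges of scales. Let $C_0$ be the constant in Proposition~\ref{propEquilibrium}(c). Fix $1=\tau_0\ge\tau_1\ge\dots>0$ with $C_0n^2\tau_n^\beta\le1$. We construct open sets $\Omega_0\supset\Omega_1\supset\dots\supset A$ such that, with $\rho_n=\dist(\cdot,\R^d\setminus\Omega_n)$ and $r_n=\tau_n\rho_n$, one has $\rho_n\le2^{-n}$ and
\begin{equation}\label{eqThin}
n\int_{\R^d}r_{n-1}^{-s}\dif\sigma_n\le2^{-n}\quad\text{for $n\ge1$.}
\end{equation}
Here $\sigma_n$ is the measure that Proposition~\ref{propEquilibrium} associates with $\Omega_n$ and $A$.

The bound on $\rho_n$ holds as soon as $\gamma(\Omega_n)$ is small, so we can choose $\Omega_0$. Given $\Omega_{n-1}$, let $\phi=nr_{n-1}^{-s}\ge1$. For each $i\ge1$, cover $A\cap\{\phi<i\}$ by an open subset of $\{\phi<i\}$ of capacity at most $\eta2^{-i}/i$. Let $\Omega_n$ be the union of these sets. Then $\int_{\Omega_n}\phi\dif\mu\le\eta$ for all $\mu\in\cA$. By (b), both requirements hold if $\eta$ is small.

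Let $m=\sum_{n\ge1}n\sigma_n$, which is finite by \eqref{eqThin}. By (d) and the bound on $\rho_n$, it has a locally bounded density outside $\overline A$. So $V^m$ is continuous there.

Fix $x\in A$. If $j>n$ and $t\ge r_n(x)$, then $r_{j-1}(y)\le r_n(y)\le2|(x-y,t)|$ for all $y$. Hence \eqref{eqThin} gives
\begin{equation}\label{eqTail}
\sum_{j>n}j\,|U^{\sigma_j}(x,t)|\le2^{s-n}\le1\quad\text{for $t\ge r_n(x)$ and $n\ge d$.}
\end{equation}
On the other hand, by (c),
\begin{equation}\label{eqHead}
\sum_{j\le n}j\,|U^{\sigma_j}(x,t)-U^{\sigma_j}(x,t')|\le1\quad\text{for $t,t'\le r_n(x)$.}
\end{equation}
Let $n\ge d+4$. Since $N\sigma_n(x)\ge1$, \eqref{eqHead} provides $t\ge r_n(x)$ with $n|U^{\sigma_n}(x,t)|\ge n-2$. By \eqref{eqTail} for $n-1$, we must have $t<t':=r_{n-1}(x)$. We now use \eqref{eqHead} for $n-1$, \eqref{eqTail} for $n$ at $t$, and \eqref{eqTail} for $n-1$ at $t'$. This gives
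\[
|U^m(x,t)-U^m(x,t')|\ge n-5 .
\]
Therefore $Nm(x)=\infty$.
\end{proof}

\section{Sets of zero capacity and proof of Theorem~\ref{thmSets}}\label{secSets}

The hypothesis of Theorem~\ref{thmSets} concerns compact subsets, whereas $\gamma$ is an outer capacity. We connect the two by Choquet's method \cite{Choquet}. The first step is modelled on the lower envelope theorem of classical potential theory.

\begin{lemma}\label{lemChoquet}
If $A$ is a Borel set whose compact subsets $F$ all satisfy $\gamma(F)=0$, then $\gamma(A)=0$.
\end{lemma}

\begin{proof}
We may assume that $A$ is bounded and nonempty. For $B\subset A$, let
\[
\Gamma(B):=\inf\bigl\{\norm\nu:\nu\ge0,\ \gamma(B\cap\{N\nu<1\})=0\bigr\}.
\]
By \eqref{eqWeak} and Proposition~\ref{propEquilibrium}, $c\gamma\le\Gamma\le C\gamma$.

We claim that $\Gamma(A_n)\to\Gamma(B)$ whenever sets $A_n$ increase to $B\subset A$. Take $\nu_n$ admissible for $A_n$ with $\norm{\nu_n}\le\Gamma(A_n)+1/n$. We may assume that $\nu_n\to\nu$ vaguely, so that $\norm\nu\le\lim\Gamma(A_n)$. To see that $\nu$ is admissible for $B$, it suffices to show that, for all $j\in\N$ and $\epsilon>0$, the Borel set
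\[
Z:=\{x\in A:N\nu(x)\le1-2\epsilon\ \text{ and }\ N\nu_n(x)\ge1\text{ for all }n\ge j\}
\]
has $\gamma(Z)=0$.

Let $L$ be compact and let $\varphi\in C_c(\R^d;[0,1])$ equal $1$ near $L$. The functions $y\mapsto(1-\varphi(y))k(x-y,r)$, with $x\in L$ and $r>0$, form a relatively compact family in $C_0$. Hence $N((1-\varphi)(\nu_n-\nu))\to0$ uniformly on $L$. For large $n$, we then have $N(\varphi(\nu_n-\nu))>\epsilon$ on $Z\cap L$. By \eqref{eqWeak},
\[
\gamma(Z\cap L)\le\frac C\epsilon\int\varphi\dif(\nu_n+\nu).
\]
Letting $n\to\infty$ and then shrinking $\varphi$, we get $\gamma(Z\cap L)\le C\nu(L)/\epsilon$. An open set $G$ is a union of closed dyadic cubes with overlap at most $2^d$, so also $\gamma(Z\cap G)\le C\nu(G)/\epsilon$. If $F\subset Z\subset G$ with $F$ compact and $G$ open, it follows that
\[
\gamma(Z)\le\gamma(F)+C\nu(G\setminus F)/\epsilon=C\nu(G\setminus F)/\epsilon .
\]
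The claim follows from the regularity of $\nu$.

Write $A=\pi(\N^\N)$ with $\pi$ continuous, and suppose that $\Gamma(A)>t>0$. By the claim, we can choose integers $n_1,n_2,\dots$ such that the sets $\Sigma_j=\{z:z_i\le n_i\text{ for }i\le j\}$ satisfy $\Gamma(\pi(\Sigma_j))>t$. The set $F=\pi(\bigcap_j\Sigma_j)\subset A$ is compact. Any sequence $z^j\in\Sigma_j$ has a cluster point in $\bigcap_j\Sigma_j$, so every open neighbourhood of $F$ contains some $\pi(\Sigma_j)$. Thus $\gamma(F)\ge ct$, a contradiction.
\end{proof}

A set with $\kappa_s(E)=0$ may have $\gamma(E)>0$, as a segment does when $s=1$. We show that a single measure accounts for the difference. The separability argument below is in the spirit of Mokobodzki's work on capacities dominated by a measure \cite{Mokobodzki}.

\begin{proposition}\label{propSplit}
Let $E$ be a Borel set with $\kappa_s(E)=0$. There is $m_0\in\cA$ such that $S:=\{x:\limsup_{r\to0}\theta_{m_0}(x,r)>0\}$ satisfies
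\[
S\subset\cE(V^{m_0})\subset E\qquad\text{and}\qquad\gamma(E\setminus S)=0 .
\]
\end{proposition}

\begin{proof}
Let $X=\{\mu\in\cA:\mu(\R^d\setminus E)=0\}$. We first observe that every $\mu\in X$ is carried by a set of $\sigma$-finite $\cH^s$ measure. Indeed, among the Borel sets of this kind take one, $H$, that maximizes $\mu(H)$. If a compact set $F\subset E\setminus H$ had $\mu(F)>0$, then $c\mu\lfloor_F$ would be admissible for $\kappa_s(F)$ by \eqref{eqCZ}, which is impossible. By \eqref{eqA}, $\mu$ therefore has a density in $L^1(\cH^s\lfloor_H)$. By \cite[Theorem~6.9]{Mattila},
\begin{equation}\label{eqPositive}
\limsup_{r\to0}\theta_\mu(x,r)>0\quad\text{for $\mu$-almost every $x$.}
\end{equation}

We next prove that $X$ is separable for the total variation norm. It is a nonempty Borel subset of the Polish space of finite nonnegative measures with the weak topology. So $X=\pi(\N^\N)$ for some weakly continuous $\pi$. If $X$ is not separable, there are $\epsilon>0$ and an uncountable set $Z\subset\N^\N$ such that
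\begin{equation}\label{eqSeparated}
\norm{\pi(z)-\pi(z')}>\epsilon
\end{equation}
for distinct $z,z'\in Z$. After removing countably many points, $Z$ has no isolated point. The norm is weakly lower semicontinuous, so \eqref{eqSeparated} defines an open set of pairs. Hence every ball that meets $Z$ contains two arbitrarily small balls that meet $Z$ and on whose product \eqref{eqSeparated} holds. Iterating, we get a Cantor set $Z'$ such that \eqref{eqSeparated} holds for all distinct $z,z'\in Z'$.

Let $p$ be an atomless probability measure on $Z'$. The measure $\int\pi(z)\dif p(z)$ belongs to $X$, so it is carried by a set $H$ of $\sigma$-finite $\cH^s$ measure. Then $\pi(z)$ is carried by $H$ for $p$-almost every $z$. This gives an uncountable $\epsilon$-separated subset of the separable space $L^1(\cH^s\lfloor_H)$, a contradiction.

Now let $(\mu_j)_{j\ge1}$ be norm dense among the elements of $X$ whose support is a compact subset of $E$, and set
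\[
m_0:=\sum_{j\ge1}\frac{2^{-j}}{1+\norm{\mu_j}}\,\mu_j\in\cA .
\]
By \eqref{eqA}, the corresponding series for $V^{m_0}$ converges in $L^\infty$. Each term is continuous near every point outside $E$. So $\cE(V^{m_0})\subset E$, and $S\subset\cE(V^{m_0})$ by Theorem~\ref{thmPoint}.

Let $F\subset E\setminus S$ be compact. By \eqref{eqPositive}, $\mu_j(F)=0$ for all $j$. By density, $F$ supports no nonzero element of $\cA$. Hence $\gamma(F)=0$ by Corollary~\ref{corCompact}, and Lemma~\ref{lemChoquet} gives $\gamma(E\setminus S)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmSets}]
If $E\subset\cE(V_s)$, then $\kappa_s(E)=0$ by \cite[Theorem~1.2]{CPV}. Conversely, let $\kappa_s(E)=0$. Take $m_0$ and $S$ from Proposition~\ref{propSplit}, and let $m_1$ be given by Proposition~\ref{propPolar} for $A=E\setminus S$. Set $m=m_0+m_1$. Points outside $\overline E$ are Lebesgue points of $V^{m_0}$ and $V^{m_1}$, and hence of $V_s$.

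At a Lebesgue point $a$ of $V_s$, Theorem~\ref{thmPoint} and Lemma~\ref{lemBasic} give $\theta_m(a,r)\to0$ and $Nm(a)<\infty$. The first property fails on $S$, because $m\ge m_0$. The second fails on $E\setminus S$, because $Nm\ge Nm_1-1$. Thus $E\subset\cE(V_s)$.
\end{proof}

\section{Cut-off functions for the Cauchy integral}\label{secCutoff}

From now on $d=2$ and $s=1$. To prescribe an exceptional set that is not closed, we need cut-off functions for null sets that have no exceptional points of their own. We begin by reducing the problem to compact sets.

\begin{lemma}\label{lemCover}
If $\gamma(A)=0$ and $\delta_1,\delta_2,\ldots>0$, then $A$ can be covered by compact sets $F_i$ with $\gamma(F_i)<\delta_i$.
\end{lemma}

\begin{proof}
We claim that, given $\lambda>0$, every finite measure $\sigma\ge0$ is a sum $\sigma'+\sigma''+\sigma'''$ of nonnegative measures, where $\sigma'$ is supported in a compact set $L$ and
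\[
\gamma(L)\le C\norm\sigma/\lambda,\qquad N\sigma''\le C\lambda,\qquad\norm{\sigma'''}\le\norm\sigma/4 .
\]
Assume $\sigma\ne0$, let $\eta=\norm\sigma/12$, and let $c_1>0$ be a small constant. Choose a compact set $L$, possibly empty, for which $\sigma(L)-c_1\lambda\gamma(L)$ is nonnegative and within $\eta$ of its supremum. Then $\gamma(L)\le\norm\sigma/(c_1\lambda)$. Comparing $L$ with $L\cup L'$, for compact $L'\subset G\setminus L$, we get
\[
\sigma(G\setminus L)\le c_1\lambda\gamma(G)+\eta\quad\text{for every open set $G$.}
\]
Choose $R$ with $\sigma(\CC\setminus B_R)\le\eta$, and let $\tau=\sigma\lfloor_{B_R\setminus L}$. Lemma~\ref{lemFixed}, applied to $\tau/\lambda$, gives $h_\epsilon$ with $N_\epsilon(h_\epsilon\tau)\le C\lambda$ and $h_\epsilon=1$ outside $G=\{N(h_\epsilon\tau)>\lambda\}$. By \eqref{eqWeak},
\[
\int(1-h_\epsilon)\dif\tau\le Cc_1\norm\sigma+\eta\le2\eta
\]
if $c_1$ is small. Let $h$ be a weak$^*$ cluster point of $h_\epsilon$ in $L^\infty(\tau)$ as $\epsilon\to0$. The claim holds with $\sigma'=\sigma\lfloor_L$ and $\sigma''=h\tau$.

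By Proposition~\ref{propPolar}, there is $\sigma_0\ge0$ of arbitrarily small mass with $N\sigma_0=\infty$ on $A$. Apply the claim repeatedly, with $\lambda=2^{-j}$, to write $\sigma_j=\sigma_j'+\sigma_j''+\sigma_{j+1}$, where $\sigma_j'$ is supported in $L_j$ and $\norm{\sigma_j}\le4^{-j}\norm{\sigma_0}$. The set
\[
L_j':=L_j\cup\{N\sigma_j'\ge2^{-j}\}
\]
is compact, since $N\sigma_j'$ is continuous outside $L_j$ and vanishes at infinity. Its capacity is at most $C2^{-j}\norm{\sigma_0}$. Outside $\bigcup_jL_j'$ we have $N\sigma_0\le\sum_j(N\sigma_j'+N\sigma_j'')<\infty$, so these sets cover $A$. We may assume that $\sum_j\gamma(L_j')<\delta_1$. Unions of sufficiently long finite blocks of consecutive $L_j'$ then give the sets $F_i$.
\end{proof}

Let $Mf(z)=\sup_{r>0}\fint_{B_r(z)}|f|$. For $\nu\ge0$, Lemma~\ref{lemBasic} gives $M\cC(\nu)\le CN\nu$. Hence, for every complex measure $\nu$,
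\begin{equation}\label{eqWeakM}
\gamma(\{M\cC(\nu)>\lambda\})\le C\norm\nu/\lambda .
\end{equation}
We also need Tolsa's theorem \cite[Theorem~1.1]{Tolsa2003}: if $F$ is compact, $H$ is holomorphic in $\CC\setminus F$, $|H|\le\lambda$ and $zH(z)\to1$ at infinity, then $F$ supports a measure $\mu\ge0$ with $\norm{\cC(\mu)}_{L^\infty}\le1$ and $\norm\mu\ge c/\lambda$. Integration of $\cC(\mu)$ over circles shows that $\mu$ has linear growth. Thus $c\mu\in\cA$ by Lemma~\ref{lemBasic}, and
\begin{equation}\label{eqTolsa}
\gamma(F)\ge c/\lambda .
\end{equation}

\begin{lemma}\label{lemBounded}
There is an absolute constant $C_*$ with the following property. If $F$ is compact and $\gamma(F)<\delta$, then some $v\in C_c^\infty(\CC)$ equals $1$ near $F$ and satisfies
\[
\norm v_{L^\infty}+\delta^{-1}\norm{\dbar v}_{L^1}\le C_* .
\]
\end{lemma}

\begin{proof}
Suppose that there is no such $v$. By the Hahn--Banach theorem, there is a distribution $\Phi=\sigma-\dbar b$, supported in $F$, with
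\[
\langle\Phi,1\rangle=1,\qquad\norm\sigma\le1/C_*,\qquad\norm b_{L^\infty}\le1/(C_*\delta).
\]
Then $H=\frac1z*\Phi$ is holomorphic outside $F$ and $zH(z)\to1$ at infinity. The distribution $H-\cC(\sigma)+\pi b$ is annihilated by $\dbar$, so it is an entire function. Averaging over distant unit discs and using the maximum principle, we see that it is bounded by $\pi\norm b_{L^\infty}$. Hence
\[
|H|\le M\cC(\sigma)+\frac{2\pi}{C_*\delta}\quad\text{in $\CC\setminus F$.}
\]
Let $\lambda=8/(C_*\delta)$. By \eqref{eqWeakM}, the compact set $F'=F\cup\{z\notin F:|H(z)|\ge\lambda\}$ satisfies $\gamma(F')\le C\delta$, with $C$ independent of $C_*$. By \eqref{eqTolsa}, $\gamma(F')\ge cC_*\delta$. This is impossible if $C_*$ is large.
\end{proof}

\begin{lemma}\label{lemMonotone}
For every $0<\epsilon<1$ there is $\delta>0$ with the following property. If $F$ is compact and $\gamma(F)<\delta$, there are $u\in C_c^\infty(\CC)$ and $q:\CC\to[0,1]$ such that $u=1$ near $F$ and
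\[
\norm{\dbar u}_{L^1}\le\epsilon,\qquad|u-q|\le\epsilon,\qquad Mu\le C_*q+\epsilon .
\]
\end{lemma}

\begin{proof}
Fix $n\ge2C_*/\epsilon$, and start from $F_1=F$ and $\delta_1=\delta$. Given $F_j$ with $\gamma(F_j)<\delta_j$, take $v_j$ from Lemma~\ref{lemBounded} and let $F_{j+1}=\{Mv_j\ge\epsilon/2\}$. This is a compact set containing $F_j$. Since $\pi v_j=\cC(\dbar v_j)$, \eqref{eqWeakM} gives $\gamma(F_{j+1})<\delta_{j+1}:=C\delta_j/\epsilon$. Set
\[
u=\frac1n\sum_{j=1}^nv_j,\qquad q=\frac1n\sum_{j=1}^n\mathbf 1_{F_j}.
\]
The first estimate holds if $\delta$ is small. If $z\in F_j$, then $v_j(z)=1$. If $z\notin F_{j+1}$, then $|v_j(z)|\le Mv_j(z)<\epsilon/2$. For each $z$, at most one index $j$ is of neither kind, and always $Mv_j\le C_*$. The other two estimates follow.
\end{proof}

Call a function $h$ \emph{precise} if every $z\in\CC$ is a Lebesgue point of $h$ with precise representative $h(z)$. The next statement plays the role of the Lusin--Menchoff property in Zahorski's construction.

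\begin{proposition}\label{propCutoff}
Let $\Omega$ be open, $\rho=\min\{1,\dist(\cdot,\CC\setminus\Omega)\}$ and $\eta>0$. If $A\subset\Omega$ and $\gamma(A)=0$, there is a precise function $h$ such that $h=0$ outside $\Omega$, $h=1$ in a neighbourhood of $A$, $|1-h|\le2$, $\dbar h$ is a measure, $\norm h_{L^1}+\norm{\dbar h}\le\eta$, and
\begin{equation}\label{eqSmallMean}
\fint_{B_r(z)}|h|\le\eta r\quad\text{whenever $r\ge\rho(z)/2$.}
\end{equation}
\end{proposition}

\begin{proof}
Let $0<\epsilon<\log2$ and $\epsilon_i=2^{-i}\epsilon$ for $i\ge1$. By Lemma~\ref{lemCover}, we can cover $A$ by compact sets $F_i$ to which Lemma~\ref{lemMonotone} applies with $\epsilon_i$. Let $u_i$ and $q_i$ be the resulting functions, and put $g_n=\prod_{i\le n}(1-u_i)$. Since $|1-u_i|\le1-q_i+\epsilon_i$, any product of distinct factors is bounded by $2$.

If $\sum_iq_i(z)=\infty$, then $g_n(z)\to0$. Otherwise $\sum_iMu_i(z)<\infty$. So $g=\lim g_n$ exists everywhere, and
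\[
|g|\le2|g_n|,\qquad|g-g_n|\le2\sum_{i>n}|u_i| .
\]
At points of the first kind, the first inequality shows that $g$ is continuous. At points of the second kind, the second one gives $M(g-g_n)(z)\to0$. Hence $g$ is precise. Moreover, $|g|\le2$, $g=0$ near $A$ and $\norm{\dbar g}\le2\epsilon$. As $\pi u_i=\cC(\dbar u_i)$, we also have $\int_{B_R}|1-g|\le CR\epsilon$ for all $R$.

Take a smooth partition of unity $(\psi_j)$ of $\Omega$, locally finite in $\Omega$ and with compact supports. Let $g^{(j)}$ be the function above for a parameter $\epsilon^{(j)}$, and set $h=\sum_j\psi_j(1-g^{(j)})$. If these parameters are small enough, then $\norm{\dbar h}\le\eta/2$ and $\int_\Omega|h|\rho^{-3}\le\eta/9$. This gives \eqref{eqSmallMean}, because $\rho\le3r$ on $B_r(z)$. The function $h$ is precise at points of $\Omega$ by local finiteness, and at the other points by \eqref{eqSmallMean}. The remaining properties are inherited from the $g^{(j)}$.
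\end{proof}

\section{Proof of Theorem~\ref{thmCauchy}}\label{secCauchy}

Let $\mathcal B$ be the space of $f\in L^\infty(\CC)$ such that $\dbar f$ is a finite measure. Mollification shows that $\mathcal B$ is an algebra. If $f\in\mathcal B$, then $f-\cC(\dbar f)/\pi$ is entire and has bounded averages over unit discs, so it is constant. We measure the failure of the Lebesgue property by
\[
\omega f(a):=\inf_{\alpha\in\CC}\,\limsup_{r\to0}\fint_{B_r(a)}|f-\alpha| .
\]
For fixed $a$ this is a seminorm, bounded by $\norm f_{L^\infty}$, and $\cE(f)=\{\omega f>0\}$.

\begin{lemma}\label{lemGdelta}
Let $G$ be a $G_\delta$ set with $\gamma(G)=0$.
\begin{enumerate}[\rm(a)]
\item There is $f_G\in\mathcal B$ with $\norm{f_G}_{L^\infty}\le4$ and $\norm{\dbar f_G}\le1$, such that $\omega f_G\ge1/2$ on $G$ and $\omega f_G=0$ elsewhere.
\item There is a precise function $g_G\in\mathcal B$ whose zero set is $G$.
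\end{enumerate}
\end{lemma}

\begin{proof}
Write $G=\bigcap_{n\ge1}O_n$ with $O_n$ open, and let $\Omega_1=O_1$. Given $\Omega_n\supset G$, take $h_n$ and $\rho_n$ from Proposition~\ref{propCutoff} with $A=G$ and $\eta=2^{-n}$. Let $\Omega_{n+1}$ be the interior of $O_{n+1}\cap\{h_n=1\}$. The sets $\Omega_n$ decrease to $G$. Since $|G|\le\norm{h_n}_{L^1}$, the set $G$ has zero area, and so $\rho_n\to0$ pointwise. On $\Omega_n\setminus\Omega_{n+1}$ we have $h_j=1$ for $j<n$ and $h_j=0$ for $j>n$.

Let $f_G=\sum_n(-1)^{n+1}h_n$. The two norm bounds follow from the preceding remarks. If $a\notin\Omega_n$, then \eqref{eqSmallMean} gives $\sum_{j\ge n}\fint_{B_r(a)}|h_j|\le r$ for all $r$. The other terms are precise, so $\omega f_G(a)=0$. If $a\in G$, the same estimate holds for $r=\rho_n(a)/2$, and $h_j=1$ on $B_r(a)$ for $j<n$. The averages of $f_G$ over these balls therefore accumulate at both $0$ and $1$. Hence $\omega f_G(a)\ge1/2$.

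Let $g_G=\sum_n(4/5)^n(1-h_n)$. The series converges uniformly, so $g_G$ is a precise element of $\mathcal B$. It vanishes on $G$ and equals $4$ outside $\Omega_1$. On $\Omega_n\setminus\Omega_{n+1}$ it equals $(4/5)^n(4+(1-h_n))$, which is not zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmCauchy}]
``$\Longrightarrow$''. A point $a$ is a Lebesgue point of $f\in L^1_{\rm loc}$ if and only if
\[
\fint_{B_r(a)}\fint_{B_t(a)}|f(z)-f(w)|\to0\quad\text{as $r,t\to0$.}
\]
This double average is continuous in $a$, so $\cE(f)$ is a $G_{\delta\sigma}$ set. For $f=\cC(\nu)$, it has zero continuous analytic capacity by \cite[Corollary~1.3]{CPV}.

``$\Longleftarrow$''. We have $\kappa_1(E)=0$. Take $m_0$ and $S$ from Proposition~\ref{propSplit}, and a $G_\delta$ set $G\supset E\setminus S$ with $\gamma(G)=0$. Write $E\cap G=\bigcup_{j\ge1}G_j$, where each $G_j$ is a $G_\delta$ set. Define two elements of $\mathcal B$ by
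\[
f_0:=g_G\,\cC(m_0),\qquad f_1:=\sum_{j\ge1}10^{-j}f_{G_j}.
\]
Since $g_G$ is precise and $\cC(m_0)$ is bounded, $\omega f_0=|g_G|\,\omega\cC(m_0)$. From $E\setminus G\subset S\subset\cE(\cC(m_0))\subset E$ we obtain $\cE(f_0)=E\setminus G$.

By uniform convergence, $\omega f_1=0$ outside $E\cap G$. If $a\in E\cap G$ and $j$ is the first index with $a\in G_j$, then
\[
\omega f_1(a)\ge10^{-j}\Bigl(\frac12-\frac49\Bigr)>0 .
\]
So $\cE(f_1)=E\cap G$. The two exceptional sets are disjoint, and hence $\cE(f_0+f_1)=E$. The measure $\nu=\dbar(f_0+f_1)/\pi$ has the required properties.
\end{proof}

\end{document}
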